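\documentclass{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}

\title{Sharp Limits on Epoch Dependent Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Neutral fermions coupled adiabatically to a scalar field can have an equation of state parameter $w$ which falls almost to $-1$ and then returns to zero. We determine exactly how deep such an excursion can be if the medium is to remain linearly stable. For any number of scalars and fermion species, any potential and couplings, and any isotropic momentum distributions, a stable system which leaves no vacuum energy behind has $w\ge -3\pi/(32+3\pi)\approx-0.2275$. The constant is optimal. We give the extremal $w(z)$ in closed form, in a model which has no growing mode although its adiabatic sound speed is imaginary.

We also bound the departure of every stable model from $\Lambda$CDM, and give a lower bound on the rate of the instability which must accompany a transient epoch with $w<-1/3$.
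\end{abstract}

\maketitle

\section{Introduction}

Neutrinos whose mass is set by a light scalar field were studied in the 1990s by Kawasaki, Murayama and Yanagida~\cite{KMY} and by Stephenson, Goldman and McKellar~\cite{SGM}. Fardon, Nelson and Weiner~\cite{FNW} proposed such a system as the dark energy. McKellar, Goldman, Stephenson and Alsing~\cite{GSAM,MGSA} then found that a Fermi sea with a Yukawa coupling to a massive scalar gives a transient dark energy: in the adiabatic approximation $w$ starts at $1/3$, comes close to $-1$, and returns to $0$.

The difficulty with these models is stability. Afshordi, Zaldarriaga and Kohri~\cite{AZK} used fluid and kinetic arguments, the latter expanded in momentum over mass, to show that models with one scalar generically clump when the fermions become non-relativistic. They argued that a stable model must be almost a cosmological constant. The instability was examined further by Bj{\ae}lde et al.~\cite{Bj}, who noted that it can be harmless if it is slow, and by Bean, Flanagan and Trodden~\cite{BFT}. Esteban and Salvado~\cite{ES} located it numerically for the Yukawa model with a thermal distribution.

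Proposed ways around it include very flat potentials~\cite{TT}, additional scalars with a relativistic species~\cite{FNW2} (but see ref.~\cite{BH}), and, recently, an inverse phase transition~\cite{Baidya}. A bound on the scalar energy of adiabatic solutions has also been obtained for convex potentials~\cite{EDE}. The subject has gained interest from the indications of evolving dark energy in the DESI data~\cite{DESI}.

As far as we know, none of this work gives the optimal limit that stability places on the whole class of models. We find that limit here, with no expansion in the velocity and no assumption about the shape of the potential. It shows that the excursion to $w\approx-1$ and back of ref.~\cite{MGSA} cannot be stabilized by adding fields or species, or by changing potentials, couplings or isotropic distributions. It also shows that the fluid criterion for stability is too restrictive. That criterion forbids any transient negative pressure, whereas stable models can come arbitrarily close to
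\begin{equation}
w_*=-\frac{3\pi}{32+3\pi}=-0.2275\ldots \label{wstar}
\end{equation}

We first set up the model and its exact stability condition, and then derive the bound on $w$. After drawing the consequences for dark energy, we construct the extremal model and display its $z$ dependence.

\section{The general fermion -- scalar field model}

We take finitely many canonical scalars, collected in a vector $\phi$, with potential $V(\phi)$, and finitely many fermion species with masses $m_j(\phi)$. These functions are twice continuously differentiable and otherwise arbitrary. The fermions are collisionless and their numbers are conserved. Their distributions are isotropic, and so have the form $f_j(ap)$, where $a$ is the scale parameter. We assume that the $f_j$ are bounded and have finite energy.

With $E=\sqrt{p^2+m_j^2}$, $v=p/E$ and $u=v^2$, and with spin and $2\pi$ factors absorbed in $f_j$, we write
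\begin{equation}
\langle F\rangle=\sum_j\int d^3p\,f_j\,E\,F,\qquad
\rho_f=\langle1\rangle,\quad P_f=\tfrac13\langle u\rangle,\quad \rho_r=\langle v\rangle .
\end{equation}
Thus $\rho_r\propto a^{-4}$ is the energy density the fermions would have if they were massless.

As in refs.~\cite{FNW,MGSA,AZK} we use the adiabatic approximation. The field $\phi(a)$ makes $U(\phi,a)=V+\rho_f$ stationary at each $a$, and
\begin{equation}
\rho_E=\rho_f+V,\qquad P=P_f-V,\qquad w=P/\rho_E .
\end{equation}
We take $\phi(a)$ to be locally absolutely continuous, which admits second order transitions but not jumps. The model of ref.~\cite{MGSA} is the case of one Fermi sea with $V=m_s^2\phi^2/2$ and $m=m^{(0)}-g\phi$.

A prime will denote $d/d\ln a$, and for each particle we put $\zeta=mm'/E^2$. Then $E'/E=\zeta-u$ and $u'=-2u(1-u+\zeta)$, while stationarity of $U$ gives $V'=-\langle\zeta\rangle$. For any polynomial $G(u)$ it follows that
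\begin{equation}
\langle G\rangle'=\big\langle (G-2uG_u)\zeta-(3+u)G-2u(1-u)G_u\big\rangle . \label{moment}
\end{equation}
In particular $\rho_E'=-3(\rho_E+P)$, and
\begin{equation}
3P'=Y-B,\qquad Y=\langle(3-u)\zeta\rangle,\quad B=\langle u(5-u)\rangle . \label{Pprime}
\end{equation}

Let $M$ be the Hessian of $U$ with respect to $\phi$. At fixed $\phi$, the derivative of the scalar density $\int d^3p\,f\,m/E$ with respect to $\ln a$ is $-\int d^3p\,f\,(3-u)m/E$. Differentiating $\partial_\phi U=0$ and contracting with $\phi'$ therefore gives
\begin{equation}
\phi'\cdot M\phi'=Y. \label{MY}
\end{equation}

We now turn to perturbations. Following ref.~\cite{AZK}, we consider plane waves $\exp(i{\bf k}\cdot{\bf x}-i\omega t)$ on the instantaneous background, neglecting gravity and the expansion. This is the appropriate description for $k,|\omega|\gg H$. We let $\Gamma(a)$ be the supremum of ${\rm Im}\,\omega$ over all growing modes. If there are none, we put $\Gamma=0$ and call the system \emph{stable}.

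The force on a particle is $-(m/E)\nabla m$, so for ${\rm Im}\,\omega>0$ the Vlasov equation gives
\[
\delta f=-\frac{m\,\delta m}{E}\,\frac{{\bf k}\cdot\partial_{\bf p}f}{\omega-{\bf k}\cdot{\bf v}} .
\]
We integrate by parts, and use the fact that the angular average of $(\omega-{\bf k}\cdot{\bf v})^{-2}$ is $(\omega^2-k^2u)^{-1}$, to obtain
\begin{align}
\int d^3p\,\frac mE\,\delta f
&=\delta m\int d^3p\,\frac{m^2f}{E^3}\left(1+\frac{k^2-\omega^2}{(\omega-{\bf k}\cdot{\bf v})^2}\right)\nonumber\\
&=-\delta m\int d^3p\,\frac fE\,\frac{(1-u)^2}{u-\omega^2/k^2}.
\end{align}
The linearized scalar equation is then ${\cal A}\,\delta\phi=0$, where
\begin{align}
{\cal A}&=k^2-\omega^2+M-X(-\omega^2/k^2),\\
X(\kappa)&=\sum_j\partial_\phi m_j\,(\partial_\phi m_j)^T\int d^3p\,\frac{f_j}{E}\,\frac{(1-u)^2}{u+\kappa}.
\end{align}

The imaginary part of $\delta\phi^\dagger{\cal A}\,\delta\phi$ is $-{\rm Im}\,\omega^2$ times a positive number, so a growing mode must have $\omega=i\gamma$ with $\gamma>0$. For such $\omega$ the matrix ${\cal A}$ is real and symmetric, and it is positive when $\gamma$ is large. By continuity it is positive for all $\gamma>\Gamma$. Choosing $k^2=\gamma^2/\kappa$ and letting $\gamma$ decrease to $\Gamma$, we find
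\[
X(\kappa)\le M+(1+1/\kappa)\Gamma^2\qquad\mbox{for every }\kappa>0 .
\]
Since $X(\kappa)$ increases to $X(0)$ as $\kappa\to0$, the system is stable if and only if
\begin{equation}
M\ge X(0). \label{crit}
\end{equation}
This is an analogue of Penrose's criterion for plasmas~\cite{Penrose}. It does not require $f_j$ to be monotonic.

Contracting these matrix inequalities with $\phi'$ and using equation (\ref{MY}) eliminates the potential. In general we have
\begin{equation}
\Big\langle\frac{1-u}{u+\kappa}\,\zeta^2\Big\rangle\le Y+(1+1/\kappa)\,\Gamma^2|\phi'|^2, \label{keyG}
\end{equation}
and for a stable system
\begin{equation}
\Big\langle\frac{1-u}{u}\,\zeta^2\Big\rangle\le Y. \label{key}
\end{equation}

\section{Determining the least value of $w$}

It is useful to begin with distributions which do not increase with $p$, a class which includes thermal relics and Fermi seas. For each species define
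\begin{equation}
\begin{gathered}
D_j=\int d^3p\,f_j\,\frac{m_j(3-u)}{E},\qquad
\chi_j=\int d^3p\,f_j\,\frac{(1-u)^2}{Eu},\\
B_j=\int d^3p\,f_j\,Eu(5-u).
\end{gathered}
\end{equation}
Then $Y=\sum D_jm_j'$ and $B=\sum B_j$, and (\ref{key}) reads $\sum\chi_jm_j'^2\le Y$.

For a Fermi sea of density $n$ the three integrals are $3nm/E_F$, $3nm^2/(k_F^2E_F)$ and $3nk_F^2/E_F$, so that $D_j^2=B_j\chi_j$. A non-increasing $f_j$ is a positive superposition of Fermi seas, and the Schwarz inequality gives $D_j^2\le B_j\chi_j$. Using it again, $Y^2\le B\sum\chi_jm_j'^2\le BY$. Hence
\begin{equation}
P'\le0\qquad\mbox{for a stable system with non-increasing }f_j. \label{mono}
\end{equation}
For these distributions the fluid criterion $P'/\rho_E'\ge0$ is therefore a necessary condition for stability. In the model of ref.~\cite{MGSA} one has $P'=w'\rho_E+w\rho_E'>0$ whenever $w<0$ and $w'\ge0$. That model is thus unstable at its negative minimum of $w$ and throughout the rise back towards zero.

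For general distributions (\ref{mono}) is false, as we shall see. Moreover (\ref{key}) constrains only a sum, so some particles can violate it at the expense of others. We deal with this by adding the constraint to $-dV$ with a time dependent multiplier, and bounding the result by a total derivative for each particle separately. This is the classical Hamilton--Jacobi verification method; the work lies in finding the functions.

Suppose that the system is stable for $a_1\le a\le a_2$. Put
\[
s=a_1/a,\qquad c=\sqrt{1-s^2},\qquad b=1+2c,
\]
and let a dot denote $d/dc$. For a particle whose momentum at $a_1$ is $p_1$, introduce
\[
x=m^2/p_1^2,\qquad e=E/p_1=\sqrt{s^2+x},\qquad r=e/(1+c),
\]
so that $v=s/e$. We write $\{F\}=\sum_j\int d^3p_1\,f_j\,p_1F$ for the sum over particles with the fixed weight $p_1$. Then $\{1\}=\rho_r(a_1)$ and $\langle F\rangle=s^3\{eF\}$. Since $\zeta=s^2\dot x/(2ce^2)$, the equation for $V'$ and the inequality (\ref{key}) become
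\begin{equation}
-\dot V=\Big\{\frac{s^3\dot x}{2e}\Big\},\qquad \{L\}\ge0,\qquad
L=\frac{2c(3e^2-s^2)\dot x-x\dot x^2}{4be^3}. \label{L}
\end{equation}

Consider the following function of $c$ and $x$:
\begin{equation}
\Phi=\frac1b\left[(2+c)e+(2+3c)\frac{s^2}{e}-4-4c+2c^2\right].
\end{equation}
Using $\partial_xe=1/(2e)$ and $\partial_ce=-c/e$, one finds
\begin{equation}
\partial_x\Phi=\frac{x}{e^3}-\frac{c(3e^2-s^2)}{2be^3},\qquad
\partial_c\Phi=-\frac{bx}{e^3}-\frac{\Delta}{b^2},
\end{equation}
where
\[
\Delta=3(1+c)r+\frac{6c^2}{r}+\frac{(1-c)b}{r^3}-4(1+c+c^2).
\]
As a function of $r$, $\Delta$ is convex, and both it and its derivative vanish at $r=1$. So $\Delta\ge0$, and completing the square in $\dot x$ gives
\begin{equation}
L+\dot\Phi=-\frac{x(\dot x-2b)^2}{4be^3}-\frac{\Delta}{b^2}\le0 . \label{id1}
\end{equation}

Next we define the multiplier $\lambda$ and a function $W_1$ by
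\begin{align}
\lambda&=\int_c^1(1+2t)\sqrt{1-t^2}\,dt,\\
W_1&=\lambda\Phi-s^3e+\int_c^1(4+2t)\,t\sqrt{1-t^2}\,dt,
\end{align}
and put $T=s^3\dot x/(2e)+\lambda L$. By (\ref{L}), $-\dot V\le\{T\}$. We have $\dot\lambda=-bs$ and
\[
\frac{d}{dc}(s^3e)=\frac{s^3\dot x}{2e}-cs\left(3e+\frac{s^2}{e}\right),
\]
from which
\begin{equation}
T+\dot W_1=\lambda(L+\dot\Phi)-2s^3\,\frac{(r-1)^2}{r}\le0 . \label{id2}
\end{equation}
This holds for every $x\ge0$ and every real $\dot x$.

The function $W_1$ is too large to be useful for heavy particles, and we truncate it. At fixed $c<1$ it has the form $\alpha e+\beta/e+{\rm constant}$, with $\beta=\lambda(2+3c)s^2/b$ and
\[
\alpha=\frac{\lambda(2+c)}{b}-s^3=\frac1b\int_c^1(2+c+t-4ct)\sqrt{1-t^2}\,dt>0 .
\]
It therefore decreases to a minimum at $e_m=\sqrt{\beta/\alpha}>s$. We set $W=W_1$ for $e\le e_m$, and give $W$ this minimum value for $e>e_m$. The function $W$ is continuously differentiable.

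The inequality $T+\dot W\le0$ survives the truncation. To see this, note that $\partial_xW_1=0$ at $e_m$. For $e>e_m$, $\dot W$ is thus equal to the value of $\dot W_1$ at $e_m$, which does not depend on $\dot x$. By (\ref{id2}) it is at most $-\max_{\dot x}T$, evaluated at $e_m$. Now
\begin{equation}
\max_{\dot x}T=\frac{bv}{4\lambda s}\,\frac{\left[s^3+2\ell+\ell(1-u)\right]^2}{1-u},\qquad \ell=\frac{\lambda c}{b}.
\end{equation}
Because $\ell(1-u)<s^3+2\ell$, this increases with $v$, and so decreases with $e$. Hence $T+\dot W\le0$ for $e>e_m$ as well.

Taking $\dot x=0$ in this inequality shows that $W$ does not increase with $c$ at fixed $x$. Since $W\to0$ as $c\to1$ at fixed $x$, we have $W\ge0$. Integrating $-\dot V\le\{T\}\le-\{\dot W\}$ now gives
\begin{equation}
V(a_1)-V(a_2)\le\{W\}_{c=0}. \label{VW}
\end{equation}

It remains to estimate $W$ at $c=0$, where $e\ge1$. Put
\[
C=\frac\pi8+\frac13 .
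\]
Then $\lambda(0)=2C$ and $W_1=4C(e+1/e-2)-e+1+C$. As $W$ does not increase with $e$, we have both $W\le C$ and $W\le W_1$. The first of these gives
\begin{equation}
V(a_1)-V(a_2)\le\left(\frac\pi8+\frac13\right)\rho_r(a_1). \label{main1}
\end{equation}

For the bound on $w$ we compare $W$ with $R=3\pi e/32+(1/3+\pi/32)/e$. We have
\begin{align*}
R-C&=\frac{(e-1)(9\pi e-32-3\pi)}{96e},\\
R-W_1&=\frac{(e-1)\left[96+45\pi-(32+39\pi)e\right]}{96e}.
\end{align*}
The first is non-negative for $e\ge3/2$, since $21\pi>64$. The second is non-negative for $1\le e\le3/2$, since $9\pi<32$. Thus $W\le R$ for all $e$. At $c=0$ we have $\{e\}=\rho_f$ and $\{1/e\}=3P_f$, so (\ref{VW}) gives
\begin{equation}
V(a_1)-V(a_2)\le P_f(a_1)+\frac{3\pi}{32}\,(\rho_E+P)(a_1). \label{main2}
\end{equation}

Suppose now that the system is stable from some epoch onwards. By (\ref{key}), $Y\ge0$. Also $B\le4\rho_r$, because $v(5-v^2)\le4$. Equation (\ref{Pprime}) then shows that $P-\rho_r/3$ is non-decreasing, and it is bounded above by (\ref{main1}). Hence $P$ has a limit, which we call $-\Lambda$, and $V\to\Lambda$. This is the vacuum energy which the system leaves behind. Letting $a_2\to\infty$, we obtain at every epoch of the stable era
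\begin{equation}
-C\rho_r\le P+\Lambda\le\tfrac13\rho_r,\qquad
P+\Lambda\ge-\frac{3\pi}{32}\,(\rho_E+P). \label{main3}
\end{equation}
If $\Lambda=0$, then $\rho_E>0$, since $\rho_E+P\ge4\rho_r/3$ and $P\le\rho_r/3$. The last inequality is then our main result:
\begin{equation}
w\ge w_*=-\frac{3\pi}{32+3\pi}\qquad\mbox{for a stable system with }\Lambda=0 . \label{main}
\end{equation}
For non-increasing distributions, (\ref{mono}) improves this to $w\ge0$.

\section{Connecting with dark energy, and bounding the growth rate}

Since $w_*>-1/3$, a stable system cannot accelerate the expansion unless it retains a cosmological constant. When $\rho_E>0$, equation (\ref{main3}) can be written as
\begin{equation}
\frac{\Lambda}{\rho_E}\ge1-\frac{1+w}{1+w_*}.
\end{equation}
For example, a system which reaches $w=-0.95$ and remains stable keeps more than $93\%$ of its energy density for ever.

The whole expansion history is constrained as well. We have $[a^3(\rho_E-\Lambda)]'=-3a^3(P+\Lambda)$ and $a^3\rho_r\propto1/a$. Integrating to $a=\infty$ with the help of (\ref{main3}), we find
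\begin{equation}
\rho_E=\Lambda+\frac{\rm constant}{a^3}+\delta\rho,\qquad
-\left(1+\frac{3\pi}{8}\right)\rho_r\le\delta\rho\le\rho_r . \label{LCDM}
\end{equation}
This turns the expectation of ref.~\cite{AZK} into an inequality for the whole class. For fermions with the number density and mean momentum of the relic neutrinos, $\rho_r$ is about $4\times10^{-5}(1+z)^4$ times the present critical density. In the same units $|\delta\rho|<10^{-4}(1+z)^4$, whatever the masses and couplings.

One might instead accept an instability and hope that it is slow. We can test this with (\ref{keyG}), which does not assume stability. Let
\[
F=\langle G\rangle-V,\qquad G=\frac{1+8u+3u^2}{12},\qquad \kappa=\frac1{17}.
\]
We compute $F'$ from (\ref{moment}) and add one sixth of the inequality (\ref{keyG}). This gives
\begin{align}
F'\le{}&3\Gamma^2|\phi'|^2+\Big\langle\frac{(1-u)(19+9u)}{12}\,\zeta-\frac{17(1-u)}{6(1+17u)}\,\zeta^2\Big\rangle\nonumber\\
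&-\Big\langle\frac{3+41u+13u^2-9u^3}{12}\Big\rangle .
\end{align}
The terms containing $\zeta$ are at most $(1-u)(19+9u)^2(1+17u)/1632$. Therefore
\[
F'\le3\Gamma^2|\phi'|^2-\frac{\langle47-542u+2352u^2+3294u^3+1377u^4\rangle}{1632}.
\]
The polynomial is positive for $u\ge0$, because $542^2<4\cdot47\cdot2352$, and so $F'\le3\Gamma^2|\phi'|^2$.

On $0\le u\le1$ we have $0\le G\le(1+u)/2$, which gives $-V\le F\le(\rho_E+3P)/2$. We now integrate, and introduce the scalar kinetic energy $\rho_{\rm kin}=H^2|\phi'|^2/2$. For any adiabatic history,
\begin{equation}
\int_{a_1}^{a_2}\frac{\Gamma^2}{H^2}\,\rho_{\rm kin}\,d\ln a\;\ge\;
-\frac{(\rho_E+3P)(a_1)}{12}-\frac{V(a_2)}{6}. \label{rate}
\end{equation}

The adiabatic approximation neglects $\rho_{\rm kin}$. Suppose that $w(a_1)<-1/3$, that $V\to0$ later, and that $\int_{a_1}^\infty\rho_{\rm kin}\,d\ln a\le\eta\,\rho_E(a_1)$. Then
\begin{equation}
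\sup_{a\ge a_1}\frac{\Gamma}{H}\ge\sqrt{\frac{|1+3w(a_1)|}{12\,\eta}} .
\end{equation}
So the better the approximation is, the faster the instability must be.

In the model of ref.~\cite{MGSA}, $\phi\propto a^{-3}$ once the fermions are non-relativistic, and then $\rho_{\rm kin}=9(H/m_s)^2V$. The adiabatic recovery of $w$ found there thus requires $m_s\gg H$. For the value $m_s\sim H$ considered in that paper, the neglected kinetic energy is at least comparable to $V$.

\section{Results --- the extremal $z$ dependence of $w$}

We now show that the constants in (\ref{main1}) and (\ref{main}) cannot be improved. Equations (\ref{id1}) and (\ref{id2}) become equalities when $r=1$, that is, when $x=2c(1+c)$ and so $\dot x=2b$. On this trajectory $L=0$ as well.

This suggests one scalar and one species, with $m=g\phi$, in which all the particles lie on a thin shell $p=p_1s$. We treat the ideal shell first and give it a finite width afterwards. Let $\rho_1=\rho_r(a_1)$. For $|m|\le2p_1$ we choose
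\begin{equation}
\begin{gathered}
V=\rho_1\left[\frac{\arccos q}{4}+\frac{(1-q^2)^{3/2}}{3}-\frac{q(3-2q^2)\sqrt{1-q^2}}{4}\right],\\
q=\frac{\sqrt{1+2m^2/p_1^2}-1}{2},
\end{gathered}\label{pot}
\end{equation}
and for $|m|>2p_1$ we put $V=0$.

Near $m=0$ we have $V\approx\rho_1(C-x/2)$, and $U$ varies as $\rho_1(s^2-1)x/2$. For $a\le a_1$ the solution $m=0$ therefore has $M\ge0=X(0)$, and is stable.

For $a>a_1$, differentiation gives $dV/dx=-\rho_1(1-q^2)^{3/2}/(2+2q)$, while $\partial\rho_f/\partial x=\rho_1s^3/(2e)$. So $U$ is stationary at $q=c$, which is the trajectory above. The mass rises from $0$ to $2p_1$. Since $L=0$ and $\phi'\ne0$, we have $M=X(0)$, and by (\ref{crit}) there is again no growing mode.

For $a\ge a_1$ the pressure and energy density are given by
\begin{equation}
P=-\frac{\rho_1J}{12},\qquad \rho_E+P=\frac23\rho_1s^3(2+c),
\end{equation}
where
\[
J=3\arccos c-cs(5-2c^2)=8\int_c^1(1-t^2)^{3/2}dt .
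\]
In terms of the red shift, $s=(1+z)/(1+z_1)$, and the complete history is
\begin{equation}
w(z)=\begin{cases}
\dfrac{s^4-3C}{3(s^4+C)}, & z\ge z_1,\\[3mm]
-\dfrac{J}{J+8s^3(2+c)}, & z\le z_1 .
\end{cases}\label{wz}
\end{equation}
It falls from $1/3$ to exactly $w_*$ at $z_1$, which may be chosen freely, and then returns to zero. Some values are listed in table~\ref{tab}.

\begin{table}[h]
\caption{The extremal history (\ref{wz}), with its minimum placed at $z_1=1$.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$z$ & 0 & 0.5 & 0.9 & 1 & 1.2 & 2 & 9\\
\hline
$w$ & $-0.019$ & $-0.053$ & $-0.128$ & $-0.228$ & $-0.109$ & $0.166$ & $0.332$\\
\hline
\end{tabular}
\end{table}

Note that $P$ increases for all $a>a_1$. The adiabatic sound speed squared, $P'/\rho_E'$, is thus negative throughout this era, including its non-relativistic part, and yet no mode grows. The argument leading to (\ref{mono}) fails because, for a shell,
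\[
\frac{D^2}{B\chi}=\frac{(3-u)^2}{(1-u)(5-u)}>1 .
\]

The ideal shell does not respect the exclusion principle, and it is only marginally stable. Both defects can be removed. Replace it by a smooth distribution of relative width $\epsilon$, with occupation numbers below one. Its normalization is immaterial, since multiplying $f$ and $V$ by a common factor changes neither $w$ nor the condition (\ref{crit}).

Choose an epoch $a_0>a_1$ at which $c=c_0$ is small. For $a\ge a_0$ let $m$ solve
\begin{equation}
m'=(1-\epsilon)\,D/\chi,\qquad m(a_0)=p_1\sqrt{2c_0(1+c_0)} .
\end{equation}
The ratio $D/(m\chi)$ is a weighted mean of $u(3-u)/(1-u)^2$. It is $O(a^{-2})$ at late times, so $m$ has a finite limit. It is large while the particles are relativistic, so we may continue the trajectory to $a<a_0$ with $m\propto a^2$, smoothing the junction, and keep $0<m'<D/\chi$ everywhere.

Define $V$ by $dV/dm=-\int d^3p\,f\,m/E$ along this trajectory, with $V=0$ at and beyond the limiting mass. The trajectory is then an adiabatic solution with $\Lambda=0$. By (\ref{MY}),
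\[
M=g^2D/m'>g^2\chi=X(0),
\]
so the stability condition holds strictly at every epoch.

As $\epsilon\to0$, the trajectory converges to $x=2c(1+c)$ on bounded intervals of $a\ge a_0$. The integrand defining $V(a_0)$ is positive, so the lower limit of $V(a_0)/\rho_r(a_0)$ is at least its value for the ideal shell. Letting $c_0\to0$ afterwards, and recalling (\ref{main1}), we obtain $V/\rho_r\to C$ and $w\to w_*$. Both bounds are therefore sharp among bounded distributions and strictly stable models.

Finally, increasing $g$ at fixed $V(m)$ leaves the history and its stability unchanged, while $M\propto g^2$ and $\rho_{\rm kin}\propto g^{-2}$. The adiabatic conditions $M\gg H^2$ and $\rho_{\rm kin}\ll\rho_E$ can thus be met in these models over any finite range of $\ln a$.

\section{Conclusions}

A stable gas of fermions with scalar dependent masses can have negative pressure over a restricted epoch. If it leaves no vacuum energy behind, the greatest lower bound on $w$ is $-3\pi/(32+3\pi)$, and any negative value requires a momentum distribution which is not monotonic. The potential energy that a stable system can release is at most $\pi/8+1/3$ times the energy density its fermions would have as radiation. This is too little for transient acceleration, and a history like that of ref.~\cite{MGSA} must be unstable at a rate which satisfies (\ref{rate}).

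These statements concern isotropic, collisionless, conserved fermions and scalars which follow a stationary point continuously. The stability we have established is linear, and we have not addressed how a shell distribution would be produced. Scalars rolling on the Hubble time scale, such as those recently compared with the DESI data by Chacko et al.~\cite{Chacko}, lie outside these assumptions, as do first order transitions and particle decays. If a departure from $\Lambda$CDM larger than (\ref{LCDM}) is confirmed, an explanation by fermions and scalars must either be unstable or give up one of these assumptions.

\end{document}
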